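\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cY}{{\mathcal Y}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Definable flat sections without multisummation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Kerz showed that the algebraic flat connections with
$\R_{\rm an,exp}$-definable flat sections are exactly the regular singular ones whose
monodromy eigenvalues at infinity have absolute value one. We give a short proof in which
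elementary function theory on the punctured disc replaces the theory of irregular
singularities. It applies to every o-minimal expansion of $\R_{\rm an,exp}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(\cE,\nabla)$ be an algebraic vector bundle with a flat algebraic connection on a
smooth variety $X$ over $\C$. Fix an o-minimal structure containing $\R_{\rm an,exp}$, for
instance $\R_{\rm an,exp}$ itself~\cite{vdDM94}. The word `definable' always refers to this
structure, and $X$ and $\cE$ are regarded as definable spaces by means of their algebraic
charts. Following~\cite{EK25}, the connection has {\it definable flat sections} if every
flat section over every definable open subset of $X$ is a definable map. It has {\it unitary
monodromy eigenvalues at infinity} if, in a normal crossings compactification of $X$, the
local monodromy around each boundary component has only eigenvalues of absolute value one.

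\begin{thm}\label{thm:global}
The following are equivalent.
\begin{itemize}
\item[(a)] $(\cE,\nabla)$ has definable flat sections.
\item[(b)] $(\cE,\nabla)$ is regular singular and has unitary monodromy eigenvalues at
infinity.
\end{itemize}
\end{thm}

\begin{rmks}\leavevmode
\begin{itemize}
\item[(1)] For $\R_{\rm an,exp}$ this is the theorem of Esnault and
Kerz~\cite[Thm.~1.1]{EK25}. The implication (b)$\Rightarrow$(a) had been proved by Bakker
and Mullane~\cite[Thm.~1.2]{BM23}. Our contribution is the proof of (a)$\Rightarrow$(b).
\item[(2)] Condition (b) does not mention the structure. So if the flat sections are
definable in some o-minimal expansion of $\R_{\rm an,exp}$, they are already definable in
$\R_{\rm an,exp}$.
\end{itemize}
\end{rmks}

The only earlier proof of (a)$\Rightarrow$(b) that we know is the one in~\cite{EK25}. It
establishes regularity first and treats the monodromy afterwards. It rests on three
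substantial results: the formal classification of Fabry--Hukuhara--Turrittin--Levelt, the
Multisummation Theorem, and the theorem of van den Dries and Speissegger that
$\R_{\rm an,exp}$ remains o-minimal when multisums are adjoined.

None of these is needed if one treats the monodromy first. Near a puncture, any flat frame
can be written as $\cY=H(z)z^B$ with $B$ constant and $H$ single valued, whether or not the
singularity is regular. An eigenvector of $B$ yields a definable scalar function $z^bh(z)$.
Its argument is bounded by o-minimality, and averaging the argument over small circles shows
that $b$ is real. Once all eigenvalues of $B$ are real, $z^{-B}$ is definable. Then
$H=\cY z^{-B}$ is definable and single valued, hence meromorphic, and this is regularity.

Sections~\ref{sec:reg} and~\ref{sec:omin} set up notation and recall standard facts.
Section~\ref{sec:red} reduces the theorem to Proposition~\ref{prop:disc}, a statement about
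one holomorphic function of one variable, which is proved in Section~\ref{sec:disc}.

\smallskip

Several ingredients come from earlier work. Proposition~\ref{prop:disc} is a local form of
the rank one example on $\mathbb G_m$ in~\cite[Ex.~3.2]{BBT23} and~\cite[Ex.~3.3]{BM23}, and
its proof starts from the same factorization. Its case $b=0$, the absence of definable
essential singularities, is well known from the work of Peterzil and
Starchenko~\cite{PS01}. Bounds on the argument of a definable function are used
in~\cite[Lem.~3.1]{EK25} and~\cite[Sec.~3]{Dem26}. For Lemmas~\ref{lem:power}
and~\ref{lem:cover}, for (b)$\Rightarrow$(a), and for the use of Baire's theorem we
follow~\cite[Sec.~3 and~4]{EK25}, giving the proofs in full. The new point is that the rank
one computation, applied twice, settles arbitrary rank. We do not reprove the auxiliary
result~\cite[Prop.~5.1]{EK25}, which assumes definability only along infinitely many rays.
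It is not needed, because (a) provides definability on whole sectors.

\section{Reminder on regular singularities}\label{sec:reg}

We may assume that $X$ is connected, of dimension $d$, and that $\cE$ has rank $r\ge1$.
Write $\Delta(\rho)=\{|z|<\rho\}\subset\C$ and $\Delta=\Delta(1)$. A superscript $\times$
means that the origin is removed.

Take any smooth compactification $\overline X$ whose boundary $D=\overline X\setminus X$ is
a divisor with normal crossings. By compactness we can fix finitely many holomorphic charts
$\Delta(2)^d\hookrightarrow\overline X$ such that
\begin{itemize}
\item the unit polydiscs $\Delta^d$ cover $\overline X$;
\item in each chart $D$ is given by $z_1\cdots z_n=0$, for some $0\le n\le d$;
\item each chart lies in an affine Zariski open subset $V\subset\overline X$.
\end{itemize}
The slit discs $S_+=\Delta\setminus(-1,0]$ and $S_-=\Delta\setminus[0,1)$ cover
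$\Delta^\times$. The {\it polysectors} of a chart are the $2^n$ sets
$S_\pm\times\cdots\times S_\pm\times\Delta^{d-n}$. They are simply connected, and the
polysectors of all the charts form a finite open cover of $X$.

Consider one chart. The variety $V\cap X$ is affine, being the complement of a Cartier
divisor in $V$. So $\cE|_{V\cap X}$ is a direct summand of a trivial algebraic bundle
$\mathcal O^N$, and we use this to write sections of $\cE$ as columns of $N$ functions. A
basis of the multivalued flat sections on $\Delta(2)^d\setminus D$ becomes an $N\times r$
matrix $\cY$, of rank $r$ at every point.

Continuation around $z_j=0$ changes $\cY$ into $\cY M_j$, where
$M_1,\ldots,M_n\in\mathrm{GL}_r(\C)$ commute. Choose $B_j$ to be a polynomial in $M_j$ with
$e^{2\pi iB_j}=M_j$. The $B_j$ commute, and the matrix
\[
z^B:=\exp(B_1\log z_1+\cdots+B_n\log z_n)
\]
has the same monodromy as $\cY$. Therefore
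\begin{equation}\label{eq:factor}
\cY(z)=H(z)\,z^B
\end{equation}
with $H$ holomorphic and single valued on $\Delta(2)^d\setminus D$. Consider the two
conditions
\begin{itemize}
\item[(U)] the eigenvalues of $B_1,\ldots,B_n$ are real;
\item[(R)] $(z_1\cdots z_n)^mH$ extends holomorphically to $\Delta(2)^d$ for some integer
$m\ge0$.
\end{itemize}
Since $|e^{2\pi ib}|=1$ exactly when $b$ is real, the monodromy eigenvalues at infinity are
unitary if and only if (U) holds in every chart.

For regular singularities we use the standard description by moderate
growth~\cite[Thm.~II.4.1, Def.~II.4.5]{Del70}: $\nabla$ is regular singular if and only if
in every chart the entries of $\cY$ are $O(|z_1\cdots z_n|^{-m})$ on the polysectors, for
some $m$. The entries of $z^B$ and $z^{-B}$ always satisfy a bound of this kind, so one may
replace $\cY$ by $H$ here. By Riemann's extension theorem, $\nabla$ is thus regular singular
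if and only if (R) holds in every chart.

\section{Reminder on definable functions}\label{sec:omin}

We need just one consequence of o-minimality: {\it a definable set has finitely many
connected components, and each of them is definable}~\cite[Ch.~3, \S2]{vdD98}.

Our structure contains the restricted analytic functions, so a holomorphic function on
$\Delta(2)^d$ is definable on $\Delta^d$. In particular the charts are definable on
$\Delta^d$, and the polysectors are definable open subsets of $X$. A section of $\cE$ over a
polysector is definable exactly when its $N$ coordinates are definable functions of $z$.

\begin{lem}\label{lem:arg}
Let $S\subset\C$ be connected and let $u\colon S\to\C$ be continuous. If $e^u$ is definable,
then $\Im u$ is bounded.
\end{lem}

\begin{proof}
The set $\{e^u\in\R\}=\{\Im u\in\pi\Z\}$ is definable, and $\Im u$ is constant on each of
its finitely many components. So the interval $(\Im u)(S)$ contains only finitely many
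points of $\pi\Z$.
\end{proof}

\begin{lem}\label{lem:power}
If {\rm (U)} holds, all branches of $z^B$ and $z^{-B}$ on a polysector are definable.
\end{lem}

\begin{proof}
By the Jordan normal form of the $B_j$, the entries are polynomials in the functions
\[
\log z_j=\log|z_j|+i\arg z_j\qquad\text{and}\qquad
z_j^b=e^{b\log|z_j|}\,e^{ib\arg z_j}\quad(b\in\R).
\]
On a slit disc $\arg z_j$ is bounded. Hence these functions are definable from the real
exponential and the restrictions of sine and cosine to a compact interval.
\end{proof}

\section{Reduction to one function of one variable}\label{sec:red}

Two branches of $\cY$ on a polysector differ by a constant invertible matrix, so the choice
of branch does not affect definability.

\begin{lem}\label{lem:cover}
Condition {\rm (a)} of Theorem~\ref{thm:global} holds if and only if, in every chart, $\cY$
is definable on every polysector.
\end{lem}

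\begin{proof}
The condition is necessary because polysectors are definable and open. Conversely, let
$\sigma$ be a flat section over a definable open set $U$. As $S$ runs through the
polysectors, the components of the sets $U\cap S$ form a finite cover of $U$ by definable
open sets. On each of them $\sigma=\cY v$ for a constant vector $v$, so $\sigma$ is
definable.
\end{proof}

By this lemma and Section~\ref{sec:reg}, Theorem~\ref{thm:global} follows from the next
statement.

\begin{thm}\label{thm:local}
In a given chart, $\cY$ is definable on every polysector if and only if {\rm (U)} and
{\rm (R)} hold.
\end{thm}

\begin{proof}
``$\Leftarrow$'' By (R), the entries of $H$ are holomorphic functions on $\Delta(2)^d$
divided by a monomial, so they are definable on $\Delta^d\setminus D$. Now use
Lemma~\ref{lem:power} and~\eqref{eq:factor}.

\medskip

``$\Rightarrow$'' There is nothing to prove if $n=0$. Otherwise write the points of
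$\Delta^d\setminus D$ as $z=(z_1,w)$ with $w\in W=(\Delta^\times)^{n-1}\times\Delta^{d-n}$.

\smallskip

{\it Proof of} (U). Let $B_1v=bv$ with $v\ne0$. Fix $w\in W$ together with values of
$\log z_2,\ldots,\log z_n$. Then $z^Bv=z_1^b\,v'$ for the constant vector
$v'=\exp(\sum_{j\ge2}B_j\log z_j)\,v$, and so
\[
\cY(z_1,w)\,v=z_1^b\,H(z_1,w)\,v'.
\]
The left side is nowhere zero, and it is a definable function of $z_1$ on $S_+$ and on
$S_-$. Apply Proposition~\ref{prop:disc} to a coordinate of $H(z_1,w)v'$ that does not
vanish identically. It gives $b\in\R$. The same argument applies to $B_2,\ldots,B_n$.

\smallskip

{\it Proof of} (R). By (U) and Lemma~\ref{lem:power}, the matrix $H=\cY z^{-B}$ is definable
on every polysector. Expand an entry of $H$ as
\[
h(z_1,w)=\sum_{k\in\Z}a_k(w)\,z_1^k,
\]
with $a_k$ holomorphic on the connected set $W$. By Baire's theorem there is a point
$w_0\in W$ such that $a_k(w_0)\neq0$ whenever $a_k\not\equiv0$. The function $h(z_1,w_0)$
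is either zero or, by Proposition~\ref{prop:disc} with $b=0$, meromorphic at $z_1=0$. Hence
$a_k\equiv0$ for $k\ll0$. So in the Laurent series of $H$ on $\Delta(2)^d\setminus D$ the
exponents of $z_1$ are bounded below. The same holds for $z_2,\ldots,z_n$, which is (R).
\end{proof}

\section{Functions on the punctured disc}\label{sec:disc}

It remains to prove the following proposition, which involves no differential equation.

\begin{prop}\label{prop:disc}
Let $b\in\C$ and let $h\not\equiv0$ be holomorphic on $\Delta^\times$. Suppose that on each
of $S_+$ and $S_-$ a branch of $z^bh(z)$ is definable. Then $b$ is real and $h$ is
meromorphic at $0$.
\end{prop}

\begin{proof}
The zeros of $h$ form a discrete definable set, so they are finite in number. Choose
$0<\rho\le1$ such that none lies in $\Delta(\rho)^\times$, and let $m\in\Z$ be the winding
number of $h$ along the circle $|z|=\rho/2$. Then $z^{-m}h$ has a single valued logarithm,
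that is,
\[
h=z^me^{g}\qquad\text{with $g$ holomorphic on }\Delta(\rho)^\times .
\]
On the connected set $S_+\cap\Delta(\rho)$ we have $z^bh=e^u$ with $u=(b+m)\log z+g$. By
Lemma~\ref{lem:arg},
\[
\Im u=(\Im b)\log|z|+(\Re b+m)\arg z+\Im g(z)
\]
is bounded there. Since $\arg z$ is bounded as well, the function
\begin{equation}\label{eq:bounded}
(\Im b)\log|z|+\Im g(z)
\end{equation}
is bounded on $S_+\cap\Delta(\rho)$, and by continuity on all of $\Delta(\rho)^\times$.

The mean of~\eqref{eq:bounded} over the circle $|z|=t$ equals $(\Im b)\log t+\Im g_0$, where
$g_0$ is the constant term of the Laurent series of $g$. Letting $t\to0$ gives $\Im b=0$.

The boundedness of~\eqref{eq:bounded} now says that $g$ takes its values in a horizontal
strip. This excludes an essential singularity at $0$, by the Casorati--Weierstrass theorem.
It also excludes a pole, near which $g$ would take all values of large modulus. So $g$ is
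holomorphic at $0$, and $h=z^me^g$ is meromorphic.
\end{proof}

\end{document}
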